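\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\newcommand{\FS}{\mathcal{FS}(F_n)}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\newcommand{\bdy}{\partial}

\title{Loxodromic outer automorphisms of the free splitting complex:\\ A short proof of the trichotomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An isometry of a metric space is \emph{loxodromic} if its orbits are quasi-isometrically embedded copies of $\mathbb Z$. Given a group acting on a Gromov hyperbolic complex, one would like to recognize the loxodromic elements from their own dynamics, and to know what the remaining elements do.

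For a mapping class group acting on its curve complex, Masur and Minsky showed that the loxodromics are the pseudo-Anosov classes \cite{MM}. For $\Out(F_n)$ acting on the free factor complex, Bestvina and Feighn showed that they are the fully irreducible elements \cite{BF}. The free splitting complex $\FS$, which is also hyperbolic \cite{HM1}, behaves differently. It has reducible loxodromics, and it has elements whose orbits are bounded although no point is periodic. Handel and Mosher proved that attracting laminations decide which behavior occurs \cite{HM2}. The purpose of this paper is to give a short proof of their theorem.

\smallskip\noindent\textbf{Statement of the theorem.} Let $\L(\phi)$ be the finite set of attracting laminations of $\phi\in\Out(F_n)$. A lamination, or a set of laminations, \emph{fills} if no proper free factor system carries it. Section~\ref{SectionBackground} reviews these terms.

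\begin{theorem}[{\cite[Theorem 1.1]{HM2}}]\label{trichotomy}
Let $\phi\in\Out(F_n)$ act on $\FS$.
\begin{enumerate}
\item $\phi$ is loxodromic if and only if at least one lamination in $\L(\phi)$ fills.
\item If $\phi$ is not loxodromic, then its orbits are bounded.
\item $\phi$ has a periodic point if and only if it has a periodic vertex, if and only if the set $\L(\phi)$ does not fill.
\end{enumerate}
\end{theorem}

\smallskip\noindent\textbf{Earlier proofs.} The proof in \cite{HM2} uses the completely split train track maps of \cite{FH}, along with the theory of weak attraction, nonattracting subgroup systems and geometric strata from \cite{HMSub}. A second proof, also by Handel and Mosher, is given in \cite{HMRel2,HMRel3}. It needs only basic train track theory, but it develops the Two Over All Theorem, its strong form, and a theory of filling paths, and it uses the fold path machinery behind the hyperbolicity of $\FS$. In return it gives uniform constants and applies to free products. Those refinements are not addressed here, nor are the theorems of \cite{HM2} on fixed points at infinity and their stabilizers.

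\smallskip\noindent\textbf{Remarks on the proof.} We use three standard tools: free factor supports, bounded cancellation, and ordinary relative train track maps with their attracting laminations. Nielsen paths, repelling laminations, fold paths and hyperbolicity play no role.

Each edge of a free splitting cuts $\bdy F_n$ into two \emph{half-spaces}. Say that a finite leaf segment \emph{crosses} the splitting if some such cut separates the ends in front of the segment from the ends behind it. The key observation, Lemma~\ref{LemmaNesting}, is that if a segment $\alpha$ of a filling leaf crosses a splitting, then a longer segment, depending only on $\alpha$, crosses every adjacent splitting. So the set $V$ of vertices crossed by a suitable $\alpha$ has its $1$-neighborhood inside $\phi^kV$ for some $k$, and linear growth of distance follows.

When the lamination of the top stratum lies in a proper free factor $B$, we color each top edge by the coset of $B$ that carries the leaves through it. The coloring tells us how to blow up the vertices of the train track tree, and this produces a single splitting adjacent to a whole forward orbit.

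\smallskip\noindent\textbf{Sources of the ideas.} Bounding distance from below by nested sets is the method of Masur and Minsky in the curve complex \cite{MM}. Half-spaces of free splittings appear in \cite[Section 1.4]{HM1}. The four-corner test for their incompatibility underlies Guirardel's core \cite{Gui}, and Lemma~\ref{LemmaNesting} was suggested by the slices of the core studied in \cite{BBC}. The chain condition on free factor systems is used in \cite{HMRel3}, as it is here, to detect filling at a finite stage, and our coloring is a coarse relative of the overlap protoforests of that paper. The idea that a bounded orbit comes from two invariant pieces that can be moved separately is from \cite{HM2}, as is the argument for (c)$\Rightarrow$(a) in Proposition~\ref{PropPeriodic}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Background}\label{SectionBackground}

This section lists the results that we quote and derives one standard consequence. We assume $n\ge2$, since in rank one $\FS$ is a point and $\L(\phi)$ is empty.

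\paragraph{Marked graphs, segments, lines.} A \emph{marked graph} is a finite connected graph $G$, with all valences at least two, whose fundamental group is identified with $F_n$. The ends of its universal cover $T$ are identified with $\bdy F_n$, so a line in $T$ amounts to a pair of distinct points of $\bdy F_n$. A \emph{segment} is an oriented finite edge path in $T$, nontrivial and without backtracking. Its \emph{interior} is what remains after deleting its first and last edges. A \emph{copy} of a segment is an $F_n$-translate of it, with either orientation. A line is \emph{birecurrent} if each of its ends contains infinitely many copies of each of its segments. Lines $\ell_i$ \emph{converge} to $\ell$ if each segment of $\ell$ has a copy in all but finitely many $\ell_i$; closures of sets of lines are taken in this sense.

For an oriented edge $E$ of $T$, let $A(E)\subset\bdy F_n$ be the clopen set of ends on the side to which $E$ points. For a segment $\alpha=E_1\cdots E_m$ put
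\[
C_-(\alpha)=A(\overline E_1),\qquad C_+(\alpha)=A(E_m).
\]
The oriented lines containing $\alpha$ are those that run from $C_-(\alpha)$ to $C_+(\alpha)$. Extending $\alpha$ shrinks both sets.

\paragraph{Free factor systems and filling.} A \emph{free factor system} is a set $\{[A_1],\dots,[A_k]\}$ of conjugacy classes of nontrivial subgroups such that $A_1*\dots*A_k$ is a free factor of $F_n$. It is \emph{proper} unless it equals $\{[F_n]\}$, and it \emph{carries} a line if both ends lie in the boundary of one conjugate of one $A_i$. Free factor systems are partially ordered by inclusion up to conjugacy. We use the following from \cite[Section 2.6]{BFH}.
\begin{itemize}
\item[(F1)] A proper subgraph $H$ of a marked graph determines a proper free factor system $[H]$, which carries exactly the lines that project into $H$. Every proper free factor system arises in this way. In particular, the lines that it carries form a closed set.
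\item[(F2)] Every set of lines is carried by a unique smallest free factor system, its \emph{support}. The set \emph{fills} if its support is $\{[F_n]\}$.
\item[(F3)] Strictly monotone chains of free factor systems have bounded length.
\end{itemize}

\paragraph{Bounded cancellation.} Let $h\colon T\to T$ lift a homotopy equivalence of $G$ that takes vertices to vertices. Its \emph{associated automorphism} $\Phi$ is defined by $h(gx)=\Phi(g)h(x)$, and $h$ acts on $\bdy F_n$ as $\Phi$ does. Write $h_\#(\alpha)$ for the path obtained by tightening $h(\alpha)$. By Cooper's bounded cancellation lemma \cite{Coo}, in the form \cite[Lemma 2.3.1]{BFH}, there is a constant $c$ such that $\Phi(C_\pm(\alpha))\subset C_\pm(\alpha')$ whenever $\alpha'$ is a segment obtained from $h_\#(\alpha)$ by deleting at least $c$ edges at each end.

\paragraph{Relative train track maps and attracting laminations.} An \emph{attracting lamination} of $\phi$ is the closure of a birecurrent nonperiodic line that has an attracting neighborhood under some positive power of $\phi$ \cite[Section 3.1]{BFH}. The set $\L(\phi)$ of these is permuted by $\phi$ and is unchanged on passing to a positive power. We need only the following description of it. See \cite[Section 5]{BH} for relative train track maps, \cite[Lemma 2.6.7]{BFH} or \cite[Theorem 2.19]{FH} for realizing $\F$, and \cite[Section 3.1]{BFH} for tiles and laminations.

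\begin{fact}\label{FactRTT}
Let $\F$ be a proper $\phi$-invariant free factor system, possibly empty. Some positive power of $\phi$ is represented by a homotopy equivalence $f\colon G\to G$ of a marked graph, taking vertices to vertices and edges to edge paths, with an $f$-invariant filtration by subgraphs $\emptyset=G_0\subsetneq\dots\subsetneq G_N=G$ such that $\F=[G_s]$ for some $s<N$ and the following hold.
\begin{enumerate}
\item Let $H_r$ be the \emph{stratum} formed by the edges of $G_r$ not in $G_{r-1}$, and let $M_r$ be its transition matrix. Either $M_r$ is zero, or $M_r$ is a permutation matrix, or all entries of $M_r^k$ tend to infinity with $k$. In the last case $H_r$ is called \emph{EG}, and the paths $f^k_\#(E)$, for $E$ an edge of $H_r$, are its \emph{tiles of order $k$}.
\item If a tile of an EG stratum $H_r$ is written $uEv$ with $E$ an edge of $H_r$, then $f^k_\#(uEv)=f^k_\#(u)\,f^k_\#(E)\,f^k_\#(v)$ without cancellation. The $H_r$-edges in the tiles of order $k$ are counted by $M_r^k$.
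\item The EG strata correspond bijectively to the elements of $\L(\phi)$. The lamination of $H_r$ consists of the lines all of whose segments project to subpaths of tiles of $H_r$. In particular it lies in $G_r$ and not in $G_{r-1}$.
\end{enumerate}
\end{fact}

\paragraph{An invariant leaf.} The next lemma is the usual construction of a generic leaf (compare \cite[Lemma 3.1.9]{BFH}).

\begin{lemma}\label{LemmaLeaf}
Let $f$ be as in Fact~\ref{FactRTT}, and let $\Lambda$ be the lamination of an EG stratum $H_r$. There are a lift $h\colon T\to T$ of a positive iterate of $f$, with associated automorphism $\Phi$, and segments $\alpha_0\subset\alpha_1\subset\cdots$ whose union is a line $\gamma$, such that:
\begin{enumerate}
\item $\gamma$ is birecurrent, has closure $\Lambda$, and contains a lift of every edge of $H_r$.
\item $\Phi$ fixes both ends of $\gamma$. If $E\subset\gamma$ is an edge over $H_r$, then $h^k_\#(E)\subset\gamma$ for all $k\ge0$.
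\item $\Phi(C_\pm(\alpha_j))\subset C_\pm(\alpha_{j+1})$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an edge $E_0\subset T$ over $H_r$. Tiles of high order cross the projection of $E_0$ at least three times. So some lift $h$ of an iterate of $f$ satisfies $h_\#(E_0)=uE_0^{\pm1}v$, where $u$ and $v$ each contain an edge over $H_r$. After squaring $h$, the sign is positive. Put $\tau_j=h^j_\#(E_0)$. By Fact~\ref{FactRTT}(2),
\[
\tau_{j+1}=h^j_\#(u)\,\tau_j\,h^j_\#(v),
\]
and both outer terms contain lifts of tiles whose order tends to infinity with $j$. Any given tile occurs in every tile of high enough order. Hence $\gamma=\bigcup\tau_j$ is a line satisfying~(1). Item (2) follows from $h_\#(\tau_j)=\tau_{j+1}$ and Fact~\ref{FactRTT}(2).

For all $j$ beyond some $j_0$, the segment $h^2_\#(\tau_j)=\tau_{j+2}$ extends $\tau_{j+1}$ at each end by more than the cancellation constant of $h^2$. Thus $\Phi^2(C_\pm(\tau_j))\subset C_\pm(\tau_{j+1})$. Replace $h$ by $h^2$ and set $\alpha_j=\tau_{j_0+j}$.
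\end{proof}

None of the properties in Theorem~\ref{trichotomy} changes when $\phi$ is replaced by a positive power. So whenever we apply Lemma~\ref{LemmaLeaf}, we assume that $\Phi$ represents $\phi$.

\section{Free splittings and crossing numbers}\label{SectionCrossing}

\paragraph{The free splitting complex.} A \emph{free splitting} is a minimal action of $F_n$ with trivial edge stabilizers on a simplicial tree that is not a point, considered up to equivariant homeomorphism. The simplices of $\FS$ are the free splittings. The faces of a simplex are obtained by collapsing orbits of edges, and the vertices are the splittings with one orbit of edges \cite[Section 1]{HM1}. We measure distance $d$ in the $1$-skeleton, which is connected and quasi-isometric to $\FS$.

If $\Phi$ represents $\phi$, then $\phi S$ denotes the tree $S$ with $g$ acting as $\Phi^{-1}(g)$ did. The right action in \cite{HM2} is $S^\phi=\phi^{-1}S$, and the choice does not affect the theorem.

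\paragraph{Half-spaces.} Every free splitting $S$ is obtained from the universal cover $T'$ of some marked graph by collapsing the edges over a proper subgraph $H'$. The \emph{half-spaces} of $S$ are the sets $A(E)$, where $E$ is an oriented edge of $T'$ that is not collapsed. They depend only on $S$: if $g_i\to\xi\in\bdy F_n$ and $x\in S$, then $\xi\in A(E)$ exactly when $g_ix$ eventually lies on the side of $E$ in $S$ to which $E$ points. The family of half-spaces of $S$ is invariant under $F_n$ and under taking complements, and $\Phi$ takes it to the family of half-spaces of $\phi S$.

A line \emph{crosses} $S$ if some half-space of $S$ contains exactly one of its ends, that is, if the line is not carried by $[H']$. We record two properties.
\begin{itemize}
\item[(H1)] A set of lines fills if and only if every vertex of $\FS$ is crossed by one of them.
\item[(H2)] If $A,A'$ are half-spaces of vertices $S,S'$ with $d(S,S')\le1$, then one of the four sets $A\cap A'$, $A\cap A'^c$, $A^c\cap A'$, $A^c\cap A'^c$ is empty.
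\end{itemize}
The first restates (F1). The second holds because $S$ and $S'$ are collapses of a common tree $T'$, so that $A$ and $A'$ come from two edges of one tree.

\begin{definition}[Crossing numbers]
Fix the universal cover $T$ of a marked graph. A segment $\alpha\subset T$ \emph{crosses} a half-space $A$ if
\[
C_+(\alpha)\subset A\qquad\text{and}\qquad C_-(\alpha)\subset A^c .
\]
For a free splitting $S$, let $\kappa(\alpha,S)$ be the number of half-spaces of $S$ that $\alpha$ crosses.
\end{definition}

\begin{lemma}\label{LemmaCount}
Let $S$ be a free splitting.
\begin{enumerate}
\item $\kappa(\alpha,S)$ is finite, and takes the same value on all copies of $\alpha$.
\item A line crosses $S$ if and only if it has a segment $\alpha$ with $\kappa(\alpha,S)>0$.
\item If a segment $\beta$ contains $m\ge1$ disjoint copies of $\alpha$, with a branch point of $T$ between any two of them, then $\kappa(\beta,S)\ge m\,\kappa(\alpha,S)$.
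\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose two lines from $C_-(\alpha)$ to $C_+(\alpha)$ with no end in common. In $T'$ they share only finitely many edges, and every half-space crossed by $\alpha$ comes from a shared edge. Translating or reversing $\alpha$ translates or complements the half-spaces that it crosses.

(2) Half-spaces are clopen, and the sets $C_\pm(\alpha)$ shrink to the ends of the line as $\alpha$ exhausts it.

(3) Orient the copies along $\beta$. Any half-space crossed by one of them is crossed by $\beta$. If the copy $\alpha'$ precedes the copy $\alpha''$, then an end that leaves $\beta$ at a branch point between them lies in $C_+(\alpha')\cap C_-(\alpha'')$. So no half-space is crossed by both.
\end{proof}

\begin{lemma}\label{LemmaEscape}
In the notation of Lemma~\ref{LemmaLeaf}, the following hold for every free splitting~$S$.
\begin{enumerate}
\item $\kappa(\alpha_k,\phi^kS)\le\kappa(\alpha_0,S)$ for all $k\ge0$.
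\item For each segment $\delta$ of $\gamma$, we have $\kappa(\delta,\phi^kS)=0$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi^k(C_\pm(\alpha_0))\subset C_\pm(\alpha_k)$, if $\alpha_k$ crosses $\Phi^k(A)$ then $\alpha_0$ crosses $A$. This proves~(1). For (2), fix $m>\kappa(\alpha_0,S)$. By birecurrence, for large $k$ the segment $\alpha_k$ contains $m$ disjoint copies of $\delta$ separated by branch points. Then
\[
m\,\kappa(\delta,\phi^kS)\le\kappa(\alpha_k,\phi^kS)\le\kappa(\alpha_0,S)<m.\qedhere
\]
\end{proof}

\section{Theorem \ref{trichotomy}: The three kinds of orbits in $\FS$}

We divide the theorem into three statements.
\begin{description}
\item[Section~\ref{SectionPeriodic}:] $\phi$ has a periodic point, or a periodic vertex, exactly when $\L(\phi)$ fails to fill.
\item[Section~\ref{SectionBounded}:] Without a filling lamination, the orbits of $\phi$ are bounded.
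\item[Section~\ref{SectionLox}:] With a filling lamination, $\phi$ is loxodromic.
\end{description}
The first is item (3) of the theorem. The other two together give items (1) and (2), because a loxodromic has unbounded orbits. Section~\ref{SectionNesting} contains the lemma on which Section~\ref{SectionLox} rests.

\paragraph{The top tree.} Given $f\colon G\to G$ as in Fact~\ref{FactRTT}, let $X$ be the free splitting obtained from $T$ by collapsing the edges over $G_{N-1}$. The edges of $X$ are the \emph{top edges} of $T$, those over $H_N$. A lift $h$ of an iterate of $f$ induces a map on the vertices of $X$. Extending it linearly over edges gives a map $\bar h\colon X\to X$ with $\bar h(gx)=\Phi(g)\bar h(x)$, which takes each edge $E$ onto the image in $X$ of $h_\#(E)$. This map is not constant, because $F_n$ fixes no point of $X$. In particular $M_N\ne0$.

\subsection{Periodic points occur exactly when $\L(\phi)$ fails to fill.}\label{SectionPeriodic}

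\begin{proposition}\label{PropPeriodic}
The following are equivalent: {\rm(a)} $\phi$ has a periodic point in $\FS$; {\rm(b)}~$\phi$ has a periodic vertex; {\rm(c)} $\L(\phi)$ does not fill.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) holds because the action is simplicial.

(b)$\Rightarrow$(c). Pass to a power that fixes a vertex $S$. Given $\Lambda\in\L(\phi)$, take $\gamma$ from Lemma~\ref{LemmaLeaf}. By Lemma~\ref{LemmaEscape}(2), $\kappa(\delta,S)=0$ for every segment $\delta$ of $\gamma$. Thus $\gamma$ does not cross $S$, and by (F1) neither does any line in its closure $\Lambda$. Since $\Lambda$ was arbitrary, $\L(\phi)$ does not fill.

(c)$\Rightarrow$(a). Apply Fact~\ref{FactRTT} with $\F$ the support of $\L(\phi)$. Every lamination lies in $G_{N-1}$, so $H_N$ is not EG, and $M_N$ is a permutation matrix. If $h$ is a lift of $f$, then $\bar h$ takes edges to edges and permutes their orbits. Edge stabilizers are trivial, so $\bar h$ is bijective on edges and is therefore an isomorphism of trees. Hence the power of $\phi$ represented by $f$ fixes the simplex $X$, and with it the barycenter.
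\end{proof}

\subsection{Without a filling lamination, orbits are bounded.}\label{SectionBounded}

\begin{proposition}\label{PropBounded}
If no element of $\L(\phi)$ fills, then some positive power of $\phi$ has an orbit of diameter at most $2$. Hence all orbits of $\phi$ are bounded.
\end{proposition}

By Proposition~\ref{PropPeriodic} we may assume that the set $\L(\phi)$ fills. Take any $f$ as in Fact~\ref{FactRTT}. The laminations do not all lie in $G_{N-1}$, so $H_N$ is EG. Apply Lemma~\ref{LemmaLeaf} to $H_N$ to obtain $h$, $\Phi$ and $\gamma$. The line $\gamma$ does not fill, so its support is $\{[B]\}$ for a proper free factor $B$. Choose $B$ in its conjugacy class so that $\gamma$ lies in the minimal $B$-invariant subtree $T_B\subset T$.

We call the cosets in $F_n/B$ \emph{colors}. We state a lemma about them, deduce the proposition, and then prove the lemma.

\begin{lemma}\label{LemmaColor}
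We have $\Phi(B)=B$, so $\Phi$ permutes the colors. Moreover, each edge $E$ of $X$ can be given a color $\chi(E)$ so that:
\begin{enumerate}
\item $\chi(gE)=g\chi(E)$ for all $g\in F_n$.
\item Every edge of the path $\bar h(E)$ has color $\Phi\chi(E)$.
\item Edges that meet at a vertex with trivial stabilizer have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PropBounded}, given Lemma~\ref{LemmaColor}]
Let $S$ be the Bass--Serre tree of a decomposition $F_n=B*B'$. The colors are then vertices of $S$. Let $W$ be the set of vertices of $X$ with nontrivial stabilizer. It is nonempty, for otherwise (3) would give all edges the same color and (1) would give $B=F_n$.

The map $\bar h$ permutes $W$. Indeed $\phi[G_{N-1}]$ is contained in $[G_{N-1}]$, hence equal to it by~(F3). So $\Phi$ permutes the nontrivial vertex stabilizers of $X$, and each of these fixes only one vertex.

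For $k\ge0$ build a tree $R_k$ from $X$ as follows. Replace each $v\in W$ by a copy $\{v\}\times S$ of~$S$, and attach each edge $E$ incident to $v$ at the point $(v,\Phi^k\chi(E))$. Let $g\in F_n$ act on the edges and remaining vertices of $X$ as $\Phi^{-k}(g)$, and on $W\times S$ by
\[
g\cdot(v,s)=(\Phi^{-k}(g)v,\;gs).
\]
By (1) this respects the attaching points, so it defines an action on $R_k$. Its edge stabilizers are trivial.

Collapsing the copies of $S$ in $R_k$ gives $\phi^kX$. Collapsing instead the edges that come from $X$ gives a tree $Y_k$. By (3), a path in $R_k$ made only of such edges has a single color. Therefore $Y_k$ is the quotient of $W\times S$ by the relation
\[
(v,s)\sim_k(w,s)\quad\Longleftrightarrow\quad \Phi^k\chi(E)=s\ \text{ for every edge $E$ of the path $[v,w]\subset X$}.
\]
By (2), $(v,s)\sim_k(w,s)$ implies $(\bar h^kv,s)\sim_0(\bar h^kw,s)$. So $(v,s)\mapsto(\bar h^kv,s)$ defines an equivariant simplicial map $Y_k\to Y_0$. Since $\bar h$ permutes $W$, this map is bijective on edges, and hence it is an isomorphism.

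The tree $Y_0$ maps equivariantly to $S$ by $(v,s)\mapsto s$, so it has no global fixed point, and its minimal subtree $Y$ is a free splitting. Collapse maps take minimal subtrees onto minimal subtrees. Thus the minimal subtree of $R_k$ is a free splitting that collapses both to $\phi^kX$ and to $Y$. If $x$ and $y$ are vertices of the simplices $X$ and $Y$, it follows that $d(\phi^kx,y)\le1$ for all $k\ge0$. Hence $d(\phi^ix,\phi^jx)=d(x,\phi^{|i-j|}x)\le2$ for all $i,j\in\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemmaColor}]
Let $m$ be the number of vertices of the finite graph $T_B/B$. We first note:
\begin{equation}\label{EqOverlap}
\text{if $T_B\cap gT_B$ has more than $m^2$ vertices, then $g\in B$.}
\end{equation}
For in that case two of these vertices lie both in one $B$-orbit and in one $gBg^{-1}$-orbit. The action on $T$ is free, so $B\cap gBg^{-1}\ne1$, and free factors are malnormal.

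Since $\Phi$ fixes the ends of $\gamma$, the support of $\gamma$ is $\phi$-invariant. So $\Phi(B)=gBg^{-1}$ for some~$g$, and $\gamma\subset T_{\Phi(B)}=gT_B$. By \eqref{EqOverlap}, $\Phi(B)=B$.

Every top edge $E$ lies on some translate $g\gamma$, and we set $\chi(E)=gB$. By Lemma~\ref{LemmaLeaf}(2),
\begin{equation}\label{EqTile}
E\subset g\gamma\quad\Longrightarrow\quad h^k_\#(E)\subset\Phi^k(g)\gamma\quad\text{for all $k\ge0$}.
\end{equation}
If $E$ also lies on $g'\gamma$, then $h^k_\#(E)\subset\Phi^k(g)T_B\cap\Phi^k(g')T_B$. The lengths of these segments tend to infinity, so \eqref{EqOverlap} gives $\Phi^k(g^{-1}g')\in B$ for large $k$, and hence $gB=g'B$. Thus $\chi$ is well defined. Item (1) is immediate, and (2) follows from \eqref{EqTile}.

Suppose that (3) fails at a vertex $v$. As its stabilizer is trivial, $v$ comes from a contractible component of $G_{N-1}$ or from a vertex outside $G_{N-1}$. In the first case, collapse that component in $G$. In either case we have a vertex whose directions correspond to the edges of $X$ at $v$. Split it into two vertices joined by a new edge $e$, putting the directions of one chosen color at one end and the remaining directions at the other. The result is a marked graph.

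The projection of $\gamma$ does not traverse $e$, because all top edges on a translate of $\gamma$ have the same color. Hence no line in the lamination of $H_N$ does. The other laminations lie in the noncontractible components of $G_{N-1}$, so they too avoid $e$. This contradicts the assumption that $\L(\phi)$ fills.
\end{proof}

\subsection{A nesting lemma for filling lines}\label{SectionNesting}

No automorphism appears in the next statement.

\begin{lemma}\label{LemmaNesting}
Let $\gamma\subset T$ be a birecurrent line that fills. For every segment $\alpha$ of $\gamma$ there is a segment $\beta$ of $\gamma$ such that, for all vertices $S,S'$ of $\FS$,
\[
\kappa(\alpha,S)>0\ \text{ and }\ d(S,S')\le1\quad\Longrightarrow\quad\kappa(\beta,S')>0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The choice of $\beta$.} We find a segment $\beta$ of $\gamma$ and a finite filling set of lines with the following property:
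\begin{itemize}
\item[$(*)$] each segment of one of these lines either has a copy in $\beta$, or contains a copy of $\alpha$ in its interior.
\end{itemize}
Exhaust $\gamma$ by segments $\alpha\subset\delta_1\subset\delta_2\subset\cdots$. For each $j$, birecurrence gives two disjoint copies of $\delta_j$ in $\gamma$ that point the same way. Write them as $\delta$ and $g\delta$, and let $\sigma_j$ be the smallest segment of $\gamma$ containing both. The translates $g^i\sigma_j$, $i\in\mathbb Z$, form a line $\ell_j$, the axis of $g$, in which consecutive translates overlap in the segments $g^i\delta$. A segment of $\ell_j$ that lies in no single $g^i\sigma_j$ must contain one of these overlaps in its interior, and with it a copy of $\alpha$.

The lines $\ell_j$ converge to $\gamma$, so by (F1) the set of all $\ell_j$ fills. The supports of the sets $\{\ell_1,\dots,\ell_j\}$ increase with $j$, and by (F3) they stabilize. So $\{\ell_1,\dots,\ell_m\}$ fills for some $m$. Any segment $\beta$ of $\gamma$ containing $\sigma_1,\dots,\sigma_m$ satisfies~$(*)$.

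\smallskip\noindent
\textbf{Step 2: A shortest crossing segment.} Suppose that $\kappa(\alpha,S)>0$ and $d(S,S')\le1$. By~(H1), one of $\ell_1,\dots,\ell_m$ crosses $S'$. By Lemma~\ref{LemmaCount}(2), some segment of that line crosses a half-space $A'$ of $S'$. Let $\tau$ be a shortest such segment. If $\tau$ has a copy in $\beta$, then $\kappa(\beta,S')\ge\kappa(\tau,S')>0$ and we are done.

Otherwise, by $(*)$, the interior of $\tau$ contains a copy $\alpha'$ of $\alpha$, which we orient along $\tau$. The set $C_-(\alpha')$ contains $C_-(\tau)$, so it meets $A'^c$. It also meets $A'$, for if not, the shorter segment from the start of $\alpha'$ to the end of $\tau$ would cross $A'$. In the same way $C_+(\alpha')$ meets both $A'$ and $A'^c$.

But $\kappa(\alpha',S)>0$, so some half-space $A$ of $S$ satisfies $C_+(\alpha')\subset A$ and $C_-(\alpha')\subset A^c$. Then each of $A$ and $A^c$ meets each of $A'$ and $A'^c$, contradicting (H2).
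\end{proof}

\subsection{With a filling lamination, $\phi$ is loxodromic.}\label{SectionLox}

The following proposition completes the proof of Theorem~\ref{trichotomy}.

\begin{proposition}\label{PropLox}
If some $\Lambda\in\L(\phi)$ fills, then $\phi$ is loxodromic on $\FS$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{LemmaLeaf} to $\Lambda$. The line $\gamma$ is birecurrent, and it fills because its closure does. Let $V$ be the set of vertices $S$ of $\FS$ with $\kappa(\alpha_0,S)>0$. There is a vertex $S_0\in V$, obtained by collapsing all of $T$ except the orbit of one edge of $\alpha_0$. There is also a vertex $S_1\notin V$, by Lemma~\ref{LemmaEscape}(2).

Let $\mathcal N_j(V)$ be the set of vertices within distance $j$ of $V$. By Lemma~\ref{LemmaNesting} there is $k\ge1$ such that $\kappa(\alpha_k,S')>0$ for all $S'\in\mathcal N_1(V)$. Lemma~\ref{LemmaEscape}(1) then gives $\kappa(\alpha_0,\phi^{-k}S')>0$. In other words,
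\[
\mathcal N_1(V)\subset\phi^kV .
\]
Since $\phi$ is an isometry, induction gives $\mathcal N_j(V)\subset\phi^{jk}V$ for all $j\ge0$. Now $\phi^{jk}S_1\notin\phi^{jk}V$, and so
\[
d(S_0,\phi^{jk}S_1)>j .
\]
Hence $\lim_{i\to\infty}d(S_1,\phi^iS_1)/i\ge1/k$. By subadditivity this limit is an infimum, so $d(S_1,\phi^iS_1)\ge|i|/k$ for all $i\in\mathbb Z$. The upper bound $d(S_1,\phi^iS_1)\le|i|\,d(S_1,\phi S_1)$ is the triangle inequality. The orbit map is therefore a quasi-isometric embedding.
\end{proof}

\begin{thebibliography}{BBC10}

\bibitem[BBC10]{BBC} J.~Behrstock, M.~Bestvina, and M.~Clay, \emph{Growth of intersection numbers for free group automorphisms}, J. Topol. \textbf{3} (2010), 280--310.

\bibitem[BF14]{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. \textbf{256} (2014), 104--155.

\bibitem[BFH00]{BFH} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{The Tits alternative for ${\rm Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. \textbf{151} (2000), 517--623.

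\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[Coo87]{Coo} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem[FH11]{FH} M.~Feighn and M.~Handel, \emph{The recognition theorem for ${\rm Out}(F_n)$}, Groups Geom. Dyn. \textbf{5} (2011), 39--106.

\bibitem[Gui05]{Gui} V.~Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 847--888.

\bibitem[HM13]{HM1} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group I: Hyperbolicity}, Geom. Topol. \textbf{17} (2013), 1581--1672.

\bibitem[HM19]{HM2} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group II: Loxodromic outer automorphisms}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4053--4105; arXiv:1402.1886.

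\bibitem[HM20]{HMSub} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in ${\rm Out}(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020), no.~1280.

\bibitem[HM22]{HMRel2} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes II: Stable translation lengths and the Two Over All Theorem}, arXiv:2212.09907.

\bibitem[HM25]{HMRel3} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes III: Stable translation lengths and filling paths}, arXiv:2503.07532.

\bibitem[MM99]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\end{thebibliography}

\end{document}
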